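\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{The number and typical structure of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed even $k$ we determine the number of $k$-polymatroids on $n$ elements up to a factor $1+o(1)$, and show that a typical one is a sparse perturbation of an explicit dominant phase. This proves two conjectures of Savitsky. We also show that the number of $2$-polymatroids fails to be unimodal in the rank for all large $n$. For odd $k$ the picture changes: we find the asymptotics of the logarithm of the number of $3$-polymatroids, and show that the resulting pattern breaks for every odd $k\ge5$. The proof combines the cluster expansion with container and entropy arguments.
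\end{abstract}

\section{Introduction}
\subsection{Polymatroids}
Submodular functions are basic objects in matroid theory, optimisation and polyhedral combinatorics. Let $E=\{1,\dots,n\}$. A function $f:2^E\to\mathbb Z$ with $f(\emptyset)=0$ is a \emph{$k$-polymatroid} if
\begin{equation}\label{axioms}
f(A)+f(A')\ge f(A\cup A')+f(A\cap A')\quad\text{and}\quad 0\le f(A\cup\{i\})-f(A)\le k
\end{equation}
for all $A,A'\subseteq E$ and $i\in E$. Its \emph{rank} is $f(E)$. We write $p_k(n)$ for the number of $k$-polymatroids on $E$. Equivalently, $p_k(n)$ counts the lattice generalised permutohedra in $[0,k]^n$. Throughout, $N=\binom n{\lfloor n/2\rfloor}$ and $\log$ has base $2$.

\begin{example}
The $1$-polymatroids are the rank functions of matroids. By results of Knuth~\cite{Kn} and of Bansal, Pendavingh and van der Pol~\cite{BPP}, $\log p_1(n)=\Theta(N/n)$.
\end{example}

\begin{example}
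Subspaces $V_1,\dots,V_n$ of dimension at most $k$ give the $k$-polymatroid $f(A)=\dim\sum_{i\in A}V_i$. The case $k=2$ is the setting of the matroid parity problem.
\end{example}

Savitsky~\cite{Sav} computed $p_2(n)$ for $n\le7$. He conjectured that almost all $2$-polymatroids are asymmetric, and that almost all have no element of rank less than $2$. He also found that for $n=7$ their number is not unimodal in the rank, in contrast to a conjecture of Welsh~\cite{We} for matroids.

The closest solved problem is Dedekind's, which asks for the number $\psi(n)$ of monotone Boolean functions. Kleitman~\cite{Kl} proved that $\log\psi(n)\sim N$. Korshunov~\cite{Ko} found $\psi(n)$ up to a factor $1+o(1)$, Sapozhenko~\cite{Sap} gave a second proof, and Jenssen, Malekshahian and Park~\cite{JMP} refined the formula. The increments of a polymatroid are monotone, so Kleitman's theorem gives $\log p_k(n)\le(k+o(1))N$. We know of no better upper bound in the literature for any $k\ge2$.

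In this paper we obtain an asymptotic formula for $p_k(n)$ itself for every even $k$.

\subsection{Dominant phases and asymptotic enumeration}
Let $k=2m$. \emph{Level} $s$ consists of the $s$-element subsets of $E$. Let $M$ be the total size of the $m$ largest levels, and call a set $R$ of $m$ levels \emph{dominant} if $\sum_{r\in R}\binom nr=M$. A dominant set is an interval $\{r_1,\dots,r_m\}$. There is one if $n+m$ is odd, and there are two if $n+m$ is even. Given $R$, let $\chi_s=1$ for $s\in R$ and $\chi_s=0$ otherwise, and put
\[
u_R(S)=2\sum_{r\in R}\min\{|S|,r\},\qquad \ell_R(S)=u_R(S)-\chi_{|S|}.
\]
All $2^M$ integer functions between $\ell_R$ and $u_R$ are $k$-polymatroids. We call this family the \emph{dominant phase} $G_R$. A \emph{defect} of $f$ with respect to $R$ is a set $S$ with $f(S)\notin[\ell_R(S),u_R(S)]$.

Two explicit quantities account for the defects. Put $\pi_s=\chi_s/2$, and let $X_s\sim\mathrm{Bin}(s,1-\pi_{s-1})$ and $Y_s\sim\mathrm{Bin}(n-s,1-\pi_{s+1})$ be independent. With $0^0=1$, let
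\[
\Lambda_1=\sum_{s=r_1-1}^{r_m+1}\binom ns2^{-\chi_s}\,
\E\Big[\pi_s^{X_sY_s}+\pi_{s-2}^{\binom{X_s}2}\pi_{s+2}^{\binom{Y_s}2}\Big].
\]
With $z_s^+=\chi_{s+1}2^{-(n-s)-\chi_s}$ and $z_s^-=\chi_{s-1}2^{-s-\chi_s}$, let
\begin{align*}
\Lambda_2=\sum_s\binom ns\Big[&3\binom{n-s}2z_s^+z_{s+2}^-+(n-s)\big(3z_s^+z_{s+1}^-+z_s^+z_{s+1}^++z_s^-z_{s+1}^-\big)\\
&-\frac{s(n-s)}2\big((1-\chi_{s-1})(z_s^+)^2+(1-\chi_{s+1})(z_s^-)^2\big)\Big].
\end{align*}
When there are two dominant sets, they are mirror images and give the same $\Lambda_1,\Lambda_2$.

\begin{theorem}\label{main}
For fixed even $k=2m\ge2$, as $n\to\infty$,
\[
p_k(n)\sim\big(1+\mathbf 1_{n+m\text{ even}}\big)\,2^M\exp\{\Lambda_1+\Lambda_2\}.
\]
\end{theorem}

Substituting $R=\{\lfloor n/2\rfloor\}$ gives the following.

\begin{cor}
Let $r=\lfloor n/2\rfloor$. Then
\begin{align*}
p_2(n)&\sim2^{N}\exp\Big\{\binom n{r+1}\Big(2^{-r}+r(r+3)2^{-n-3}\Big)\Big\}&&\text{for $n$ even,}\\
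p_2(n)&\sim2^{N+1}\exp\Big\{N\Big(\frac{3r+4}{r+2}\,2^{-r-2}+r(r+3)2^{-n-4}\Big)\Big\}&&\text{for $n$ odd.}
\end{align*}
\end{cor}

Comparison with Korshunov's formula shows that $p_2(n)\sim e^{\sqrt{n/(8\pi)}}\,\psi(n)$ for even $n$.

\subsection{The structure of a typical polymatroid}
\begin{theorem}\label{structure}
Fix an even $k\ge2$. Almost every $k$-polymatroid $f$ on $E$ has the following properties, for some dominant $R$.
\begin{enumerate}
\item $f$ has at most $2^{n/2}$ defects.
\item $f(S)=k|S|$ whenever $|S|\le r_1-2$, and $f(S)=u_R(E)$ whenever $|S|\ge r_m+2$.
\item $f$ has no non-trivial automorphism.
\end{enumerate}
The number of isomorphism classes is $(1+o(1))p_k(n)/n!$, and almost every class has these properties.
\end{theorem}

The case $k=2$ proves both of Savitsky's conjectures. Conclusion 2 also shows that the rank is almost always $kn/2$ or $k(n\pm1)/2$. Thus Theorem~\ref{structure} gives analogues, for even $k$, of the paving, rank and asymmetry conjectures made for matroids by Mayhew, Newman, Welsh and Whittle~\cite{MNWW}.

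Savitsky's observation for $n=7$ is explained by a parity effect.

\begin{theorem}\label{parity}
There is $c>0$ such that, for large $n$, at most $2^{(1-c)N}$ of the $2$-polymatroids on $E$ have odd rank.
\end{theorem}

At least $2^{\binom nr}$ have rank $2r$, for $0<r<n$. So the number of given rank, labelled or unlabelled, rises and falls alternately over a range of $\Omega(\sqrt n)$ ranks.

\subsection{Odd $k$}
The results above suggest that $\log p_k(n)=(\lfloor k/2\rfloor+o(1))N$ for every $k$. This is true for $k=3$ and false for all larger odd $k$.

\begin{theorem}\label{odd}
We have $\log p_3(n)\sim N$. For fixed odd $k\ge5$ and large $n$, we have $\log p_k(n)\ge(\lfloor k/2\rfloor+0.147)N$.
\end{theorem}

The second assertion comes from a link with diamond-free families, where the analogous conjecture was recently disproved by Tompkins~\cite{To}.

\subsection{Outline}
Section~\ref{secpoly} introduces our polymer models. Section~\ref{secover} deduces Theorems~\ref{main} and~\ref{structure} from three lemmas. Sections~\ref{secbox}--\ref{secent} develop extremal, container and entropy tools, which are combined in Section~\ref{secdef} to prove the first lemma and Theorem~\ref{parity}. Sections~\ref{secweight} and~\ref{secterms} prove the other two lemmas, and Section~\ref{secodd} treats odd $k$.

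\subsection{Notation and terminology}
We fix $k$ and take $n$ large. Implicit constants may depend on $k$. We write $S+i$ and $S-i$ for adding and removing an element. The \emph{distance} between two sets is the size of their symmetric difference, and \emph{neighbours} are at distance $1$. The \emph{Johnson graph} on a level joins the pairs at distance $2$. A set is \emph{central} if $n/3\le|S|\le2n/3$; at most $2^{0.92n}$ sets are not central.

A \emph{square} is a family $\{Z,Z+i,Z+j,Z+i+j\}$ of four sets. Its \emph{poles} are $Z$ and $Z+i+j$, its \emph{sides} are the other two corners, and its level is that of its sides. A central set is a pole of at least $n^2/5$ squares and a side of at least $n^2/5$ squares. A function \emph{satisfies} a square if its sum over the sides is at least its sum over the poles, and its increments along the four edges lie in $[0,k]$. Conditions \eqref{axioms} hold if and only if every square is satisfied. If $f$ is submodular, it suffices to check the increments at $\emptyset$ and at $E$.

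We use the standard fact (see~\cite{BCKL}) that in a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^t$ connected sets of size $t$.

\section{Polymer models and the cluster expansion}\label{secpoly}
A polymer model consists of a finite set of \emph{polymers} $\gamma$ with weights $w(\gamma)$, and a symmetric, reflexive incompatibility relation $\nsim$. Its partition function $\Xi$ is the sum of $\prod_{\gamma\in\Gamma}w(\gamma)$ over all pairwise compatible sets $\Gamma$. A \emph{cluster} is a tuple of polymers whose incompatibility graph is connected. Its weight $w(\Gamma)$ is the product of the polymer weights times the Ursell coefficient of that graph. This coefficient is $1$ for one polymer and $-1/2$ for two.

\begin{theorem}[Koteck\'y and Preiss~\cite{KP}]\label{KP}
Let $b,d$ be non-negative functions such that $\sum_{\gamma'\nsim\gamma}|w(\gamma')|e^{b(\gamma')+d(\gamma')}\le b(\gamma)$ for every polymer $\gamma$. Then $\ln\Xi$ equals the absolutely convergent sum of all cluster weights. Moreover, for every $\gamma$,
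\[
\sum_{\Gamma}|w(\Gamma)|\prod_{\gamma'\in\Gamma}e^{d(\gamma')}\le b(\gamma),
\]
where the sum is over the clusters containing a polymer incompatible with $\gamma$.
\end{theorem}

Now let $k$ be even and fix a dominant $R$. Call two sets \emph{close} if their distance is at most $4$. A \emph{polymer} is a non-empty family of at most $N/n^2$ sets that is connected under closeness. Two polymers are compatible if no member of one is close to a member of the other. Let
\[
w(\gamma)=2^{-M}\,\#\{k\text{-polymatroids whose set of defects is }\gamma\},
\]
and let $\Xi_R$ be the partition function. Equivalently,
\begin{equation}\label{weight}
w(\gamma)=\prod_{S\in\gamma}2^{-\chi_{|S|}}\cdot\sum_v\P(\text{all squares meeting $\gamma$ are satisfied}).
\end{equation}
Here $v$ ranges over the at most $(kn+1)^{|\gamma|}$ assignments of defective values to $\gamma$, and the values outside $\gamma$ are those of a uniform member of $G_R$. Squares meeting compatible polymers are disjoint, so these probabilities multiply. Hence $2^M\Xi_R$ is the number of $k$-polymatroids all of whose defect components are polymers. We say that these are \emph{captured} by $R$.

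\begin{lemma}\label{location}
If $f$ has at most $N/n^2$ defects, then $f(E)=u_R(E)$. If it has at most $n^4$, they lie in levels $n/2+O(1)$. If it has at most two, they lie in levels $r_1-1,\dots,r_m+1$.
\end{lemma}
\begin{proof}
Some $A$ in level $r_m+1$ is such that neither $A$ nor any $A+i$ is a defect. Then $f(A+i)=f(A)$ for all $i$, so $f(E)=f(A)=u_R(E)$. A defect $S$ below level $r_1$ has $f(S)<k|S|$, so all its supersets in level $r_1-1$ are defects. A defect above level $r_m$ has $f(S)<f(E)$, so all its subsets in level $r_m+1$ are defects. Both remaining claims follow.
\end{proof}

In particular, no polymer of positive weight contains $E$. So every polymatroid captured by $R$ has rank $u_R(E)$, and none is captured by two dominant sets.

\section{Overview of the proof}\label{secover}
The main theorem rests on three lemmas, in which $k$ is even.

\begin{lemma}\label{capture}
All but $2^{M-\Omega(N/n^4)}$ of the $k$-polymatroids on $E$ have at most $N/n^2$ defects with respect to some dominant set.
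\end{lemma}

\begin{lemma}\label{weights}
The polymers of size at least $3$ have total weight $o(1)$. If $|\gamma|\le2$ then $w(\gamma)\le2^{-(1/2-o(1))n|\gamma|}$.
\end{lemma}

\begin{lemma}\label{terms}
We have $\sum_Sw(\{S\})=\Lambda_1+o(1)$ and $w(\{S\})=O(2^{-n/2})$. Summing over unordered pairs of distinct close sets,
\[
\sum\big(w(\{S,S'\})-w(\{S\})w(\{S'\})\big)=\Lambda_2+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{structure} assuming Lemmas~\ref{capture}--\ref{terms}]
By Lemma~\ref{capture}, $p_k(n)=2^M(\sum_R\Xi_R+o(1))$. Let $\Xi'$ be the partition function of the polymers of size at most $2$. Then
\[
\Xi'\le\Xi_R\le\Xi'\exp\Big\{\sum_{|\gamma|\ge3}w(\gamma)\Big\}=(1+o(1))\Xi'.
\]
Each of these small polymers is incompatible with $n^{O(1)}$ others. So Theorem~\ref{KP} applies to $\Xi'$ with $b(\gamma)=|\gamma|$ and $e^{d(\gamma)}=2^{0.4n|\gamma|}$. Summing its conclusion over singleton polymers shows that clusters of total size at least $3$ contribute $O(2^n2^{-1.2n})$. The remaining clusters contribute the two sums in Lemma~\ref{terms}, together with $-\frac12\sum_Sw(\{S\})^2=O(N2^{-n})=o(1)$. This proves Theorem~\ref{main}.

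A uniformly chosen polymatroid captured by $R$ has $\gamma$ as a defect component with probability at most $w(\gamma)$. So almost always all components have size at most $2$, which gives conclusion 2 by Lemma~\ref{location}. The expected number of defects in such components is $O(N2^{-n/2})=o(2^{n/2})$, which gives conclusion 1.

A permutation $\tau$ with $\tau(i)\ne i$ moves every set containing $i$ but not $\tau(i)$. It therefore has at most $(7/8+o(1))M$ orbits on the levels in $R$. There are $2^{o(N)}$ ways to choose at most $N/n^2$ defects and their values. So at most $2^{(7/8+o(1))M}$ polymatroids with this few defects are $\tau$-invariant. With Lemma~\ref{capture}, the proportion of polymatroids with a non-trivial automorphism is $2^{-\Omega(N/n^4)}=o(1/n!)$. The remaining assertions follow.
\end{proof}

The main difficulty is that a large polymer may enclose a region resembling a different phase. Such a region loses little entropy except at its boundary. We therefore measure $f$ by the size of the largest product family of polymatroids containing it. We show that the shortfall from $2^M$ controls the boundary, and we encode $f$ at a cost much smaller than the shortfall.

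Attaching a polymer model to each dominant phase, and bounding its weights by containers and entropy, is a technique of Jenssen and Keevash~\cite{JK}; see also~\cite{JP,KaP,PS}. The container lemmas in those papers concern constraints on pairs of vertices. Our constraints involve four sets, so we develop the necessary tools directly.

\section{Boxes and ladders}\label{secbox}
A \emph{box} $B$ assigns an integer interval $B(S)=[\ell(S),u(S)]$ to each $S\subseteq E$. We require that $B(\emptyset)=\{0\}$ and that the \emph{width} $a(S)=u(S)-\ell(S)$ vanishes unless $S$ is central. We identify $B$ with the set of integer functions taking values in these intervals. A square is \emph{safe} if every member of $B$ satisfies it. The box is \emph{free} if all squares are safe, that is, if all its members are $k$-polymatroids. The \emph{slack} of a square $Q$ is
\[
\sigma(Q)=\sum_{\text{sides}}\ell-\sum_{\text{poles}}u.
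\]
It is non-negative when $Q$ is safe. In $G_R$ every slack is zero.

Our first tool is a variant of Lubell's chain argument~\cite{Lu}. An ordering $(i,x_1,\dots,x_{n-1})$ of $E$ defines a \emph{ladder}, whose \emph{rungs} are the pairs $(Z_t,Z_t+i)$ with $Z_t=\{x_1,\dots,x_t\}$ and $0\le t\le n-1$. Rungs $t-1$ and $t$ form a square $Q_t$ of level $t$. The increment across rung $t$ ranges from $\alpha_t=\ell(Z_t+i)-u(Z_t)$ to $\beta_t=u(Z_t+i)-\ell(Z_t)$. We have $\beta_t-\alpha_t=a(Z_t)+a(Z_t+i)$ and $\sigma(Q_t)=\alpha_{t-1}-\beta_t$. Telescoping gives
\begin{equation}\label{ladder}
\sum_{S\in\text{ladder}}a(S)+(k-\beta_0)+\sum_{t=1}^{n-1}\sigma(Q_t)+\alpha_{n-1}=k.
\end{equation}
Similarly, the sets in a run of consecutive safe squares have total width at most $k$. In a free box all widths and slacks lie in $[0,k]$.

Let $a_s$ be the mean width on level $s$. For $0<s<n$, let $\sigma_s$ be the mean slack of the squares of level $s$. Let $\sigma_0$ and $\sigma_n$ be the means of $k-\beta_0$ and $\alpha_{n-1}$, and put $\sigma(B)=\sum_{s=0}^n\sigma_s$. Averaging \eqref{ladder} over all ladders gives
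\begin{equation}\label{mean}
2\sum_sa_s+\sigma(B)=k.
\end{equation}

Call a box \emph{$(C,D)$-sparse} if it contains a $k$-polymatroid, its widths are at most $3k$, each set lies in at most $Cn$ unsafe squares, and there are at most $CnD$ unsafe squares in all. In such a box, every unsafe square has a corner of positive width, and that corner is central. So if $\nu_s$ is the proportion of unsafe squares of level $s$, then
\begin{equation}\label{nu}
\nu_s=O_C\big((a_{s-1}+a_s+a_{s+1})/n\big),\qquad\sigma_s\ge-12k\nu_s,\qquad\sigma_0,\sigma_n\ge0.
\end{equation}

For even $k$, the \emph{deficiency} of $B$ is $\delta(B)=M-\log|B|$.

\begin{lemma}\label{volume}
Let $k$ be even. If $B$ is free, then $\delta(B)\ge N\sigma(B)/4\ge0$. If $B$ is $(C,D)$-sparse, then $\log|B|\le M+O_C(D/n)$.
\end{lemma}
\begin{proof}
Let $R$ be dominant, and let $N_0=(1-o(1))N$ be the size of its smallest level. Let $h_s$ be the mean of $\log(1+a(S))$ on level $s$. For integers $a\ge0$ we have $\log(1+a)\le\min\{a,\,0.4+0.6a\}$. Considering $a_s\le1$ and $a_s\ge1$ separately, we get $\binom ns(h_s-1)\le N_0(a_s-1)$ for $s\in R$. Using $h_s\le a_s$ for $s\notin R$, and then \eqref{mean},
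\begin{equation}\label{vol}
\log|B|=\sum_s\binom nsh_s\le M-\frac{N_0}2\sigma(B)-\sum_{s\notin R}\Big(N_0-\binom ns\Big)a_s.
\end{equation}
This gives the first claim.

For the second, $-\sigma(B)\le12k\sum_s\nu_s$. A level with $\binom ns\ge N/4$ has $\Omega(n^2N)$ squares, so these levels contribute $O_C(D/n)$ to $N\sum_s\nu_s$. For any other $s$, the levels $s-1,s,s+1$ have size at most $N/3$. By \eqref{nu}, their contribution is absorbed by the last sum in \eqref{vol}.
\end{proof}

A \emph{jump} of $B$ is an edge $AA'$ of a Johnson graph with $B(A)\ne B(A')$. The next lemma holds for every $k$.

\begin{lemma}\label{jumps}
If $B$ is free, then on each level the proportion of Johnson edges that are jumps is at most $4\sigma(B)$.
\end{lemma}
\begin{proof}
Take a uniform ordering $(i,j,x_1,\dots,x_{n-2})$ of $E$ and let $Z_t=\{x_1,\dots,x_t\}$. For $0\le t\le n-3$, consider the four squares with lower and upper poles
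\[
(Z_t,\,Z_{t+1}+i),\quad(Z_t,\,Z_{t+1}+j),\quad(Z_t+i,\,Z_{t+1}+i+j),\quad(Z_t+j,\,Z_{t+1}+i+j).
\]
Each is uniform in its level, and each level occurs at most four times in all. So with probability at least $1-4\sigma(B)$, all these squares have slack zero and $u(\{i\})=u(\{j\})=k$. Suppose this happens, and put
\[
d_t=u(Z_t+i)-u(Z_t+j),\qquad e_t=\ell(Z_t+i)-\ell(Z_t+j).
\]
Subtracting the equations for the first two squares gives $d_{t+1}=e_t$. The last two give $e_{t+1}=d_t$. Since $d_0=e_0=0$, we have $B(Z_t+i)=B(Z_t+j)$ for all $t$. This pair is a uniform Johnson edge of level $t+1$.
\end{proof}

\begin{lemma}\label{near}
Let $k$ be even and let $B$ be free, with $\delta=\delta(B)\le N/n^3$. Then there is a dominant $R$ such that, on each level, $B(S)=G_R(S)$ for all but a proportion $16n\delta/N$ of the sets. In particular $B(E)=G_R(E)$, and there are $O(\delta n^{3/2})$ exceptions in all.
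\end{lemma}
\begin{proof}
Join two independent uniform sets $A,A'$ of level $s$ by a uniformly chosen shortest path in the Johnson graph. Given its length, each of its at most $n$ steps is a uniform edge. By Lemmas~\ref{volume} and~\ref{jumps}, $\P(B(A)\ne B(A'))\le16n\delta/N$. So some interval $I_s$ occurs on all but this proportion of level $s$.

Define $B^*(S)=I_{|S|}$. Each square of $B^*$ carries the same intervals as some square of $B$, so $B^*$ is free. Also $\delta(B^*)=O(\delta n^{3/2})=o(N/n)$. The widths of the $I_s$ are integers with sum at most $m$, by \eqref{mean}. Exactly $m$ of them must equal $1$, since otherwise $\log|B^*|\le(m-0.4)N$. Distinct binomial coefficients near the middle differ by $\Omega(N/n)$, so these $m$ levels form a dominant set $R$. Now \eqref{mean} gives $\sigma(B^*)=0$. Thus singletons have value $k$ and all slacks vanish, which forces $B^*=G_R$ level by level.
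\end{proof}

\section{Approximate boxes}\label{secapprox}
We now show that free boxes of small slack have approximations which are few in number. In this section and the next, $k$ may have either parity.

\begin{lemma}\label{container}
Let $\delta\ge n^2$, and let $U\subseteq2^E$ have size at most $n^{10}\delta$. There is a family of $2^{O(\delta(\log n)^2/\sqrt n)}$ boxes, with widths at most $3k$, that has the following property. If $B$ is free, $\sigma(B)\le8\delta/N$ and every jump of $B$ has an end in $U$, then some member $B_1\supseteq B$ satisfies $\log|B_1|\le\log|B|+O(\delta)$.
\end{lemma}
\begin{proof}
We first construct $\cK\subseteq2^E$ of size $O(2^n(\log n)/n)$ such that:
\begin{enumerate}
\item $\cK$ contains all non-central sets;
\item every $S\notin\cK$ is a pole of a square $Q_S$ and a side of a square $Q_S'$, whose other corners all lie in $\cK$;
\item on each level, $\cK$ induces a non-empty connected subgraph of the Johnson graph.
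\end{enumerate}
Select each set independently with probability $10(\ln n)/n^2$, and put the selected sets and their neighbours in $\cK$. A square suits $S$ if the corner opposite $S$ is selected. So a central set fails property 2 with probability at most $2n^{-2}$. Add these failures and all non-central sets, and fix an outcome of at most the expected size. Now $\cK$ dominates each Johnson graph. A dominating set of a connected graph can be made connected by at most tripling its size, which gives property 3. Fix a spanning tree of $\cK$ on each level, and call their union $F$.

Given $B$, apply a uniformly random permutation of $E$ to $\cK$, $F$ and the chosen squares. Let $B_1=B$ on $\cK$, and for $S\notin\cK$ let
\[
B_1(S)=\big[\ell(S)-\sigma(Q_S'),\ u(S)+\sigma(Q_S)\big].
\]
These endpoints depend only on the intervals at the other corners of the two squares. Hence $B_1$ is determined by the permutation and the restriction of $B$ to $\cK$. It contains $B$ and has widths at most $3k$.

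Each permuted square is uniform in its level, and each level is used at most $6N$ times. So
\[
\E\big[\log|B_1|-\log|B|\big]\le\E\sum_{S\notin\cK}\big(\sigma(Q_S)+\sigma(Q_S')\big)\le6N\sigma(B)=O(\delta).
\]
By Lemma~\ref{jumps}, the expected number of jumps in $F$ is at most $4\sigma(B)|\cK|=O(\delta(\log n)/\sqrt n)$. By Markov's inequality, some permutation achieves both bounds up to a factor $3$.

To specify $B_1$, record this permutation, one interval on each level, the jumps in $F$, and the intervals at their ends. The first two items take $O(n\log n)$ bits. The jumps lie among the at most $n^{12}\delta$ Johnson edges meeting $U$. So the last two items take $O(\delta(\log n)^2/\sqrt n)$ bits.
\end{proof}

\section{Entropy tools}\label{secent}
Throughout this section $q=3k+1$, $B$ is a box with widths less than $q$, and $\cF\subseteq B$ is a family of $k$-polymatroids with $|\cF|\ge2^{-D}|B|$.

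\begin{lemma}\label{refine}
A family of unsafe squares, no two sharing a corner of positive width, has at most $q^4D$ members. Moreover, some free box $B'\subseteq B$ meets $\cF$ and satisfies $\log|B'|\ge\log|B|-16q^4D\log q$.
\end{lemma}
\begin{proof}
A uniform member of $B$ violates the squares of such a family independently, each with probability at least $q^{-4}$. This proves the first claim.

Take a maximal such family and fix the values at its corners. By averaging, we can do this without decreasing the density of $\cF$. The logarithm of the size of the box falls by at most $4q^4D\log q$. By maximality, every square that remains unsafe has lost a corner of positive width. After four rounds no square is unsafe, since the box still meets $\cF$.
\end{proof}

The next lemma is a form of the pinning argument of Montanari~\cite{Mo} and of Raghavendra and Tan~\cite{RT}. We write $H$ for entropy and $I$ for mutual information.

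\begin{lemma}\label{pin}
For each $\eps\in(0,1)$ there is $C=C(k,\eps)$ such that some $(C,D)$-sparse box $B'\subseteq B$ contains at least $2^{-\eps D}|\cF|$ members of $\cF$.
\end{lemma}
\begin{proof}
For non-empty $\cF'\subseteq\cF$, let $g$ be a uniform member of $\cF'$ and put
\[
\Phi(\cF')=\sum_S\Big(H(g(S))+\log|\{f(S):f\in\cF'\}|\Big).
\]
Then $2\log|\cF'|\le\Phi(\cF')\le2\log|B|$. Let $\lambda=2+2/\eps$, and choose $\cF'$ to minimise $\Phi(\cF')-\lambda\log|\cF'|$. Comparison with $\cF$ gives $\log|\cF'|\ge\log|\cF|-\eps D$. Let $B'$ be the smallest box containing $\cF'$.

Let $\xi$ be any function of $g$. Compare $\cF'$ with each fibre of $\xi$ and average over the fibres. The expected decrease in $\Phi$ is then at most $\lambda H(\xi)$. Every term of $\Phi$ decreases in expectation, so
\begin{equation}\label{info}
\sum_SI(g(S);\xi)\le\lambda H(\xi).
\end{equation}
If $\xi$ is the indicator of $g(S)=v$ and is not constant, then each fibre loses a value at $S$. So $1/q\le\lambda H(\xi)$. It follows that every value taken by $g(S)$ has probability at least some $\eta=\eta(k,\eps)>0$.

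For a square $Q$, let $J(Q)$ be the relative entropy of the joint law of $g$ on $Q$ with respect to the product of its four marginals. If $Q$ is unsafe in $B'$, then some choice of endpoints of its intervals violates it. That choice has joint probability zero and product probability at least $\eta^4$. Hence $J(Q)\ge\eta^4$.

Fix $S$, and write $g_0,g_i,g_{ij}$ for the values of $g$ at $S$, $S\triangle\{i\}$ and $S\triangle\{i,j\}$. The square through $S$ in directions $i<j$ has
\[
J(Q)=I(g_i;g_0)+I(g_j;g_0,g_i)+I(g_{ij};g_0,g_i,g_j).
\]
Apply \eqref{info} to the three terms, with $\xi=g_0$, with $\xi=(g_0,g_i)$ for each $i$, and with $\xi=(g_0,g_1,\dots,g_n)$ respectively. This gives $\sum_{Q\ni S}J(Q)=O(\lambda n)$. So each set lies in $O(\lambda n/\eta^4)$ unsafe squares. By Lemma~\ref{refine} applied to $B'$, a maximal disjoint family of unsafe squares has at most $2q^4D$ members. Every unsafe square meets one of them, which bounds the total.
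\end{proof}

\section{Counting by deficiency}\label{secdef}
From here until Section~\ref{secodd}, $k$ is even. Let $\delta(f)$ be the least deficiency of a free box containing $f$.

\begin{prop}\label{key}
There is $c=c(k)>0$ with the following property. Let $\delta\ge n^2$ and $|U|\le n^{10}\delta$. Let $\cF$ consist of the $k$-polymatroids $f$ with $\delta(f)\ge\delta$ that lie in a free box of deficiency at most $2\delta$, all of whose jumps meet $U$. Then $|\cF|\le2^{M-c\delta}$.
\end{prop}
\begin{proof}
Let $C_0=16q^4\log q$ and $c=1/(4+4C_0)$. Suppose that $|\cF|>2^{M-c\delta}$. By Lemmas~\ref{volume} and~\ref{container}, some box with widths at most $3k$ and size at most $2^{M+O(\delta)}$ contains at least $2^{M-2c\delta}$ members of $\cF$.

Apply Lemma~\ref{pin} with $D=O(\delta)$ and a sufficiently small constant $\eps$. We obtain a $(C,D)$-sparse box $B_2$ containing at least $2^{M-3c\delta}$ members. By Lemma~\ref{volume}, $\log|B_2|\le M+O(\delta/n)\le M+c\delta$. So Lemma~\ref{refine} applies to $B_2$ with $D=4c\delta$. It gives a free box that meets $\cF$ and has deficiency at most $(3+4C_0)c\delta<\delta$. This contradicts the definition of $\cF$.
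\end{proof}

Taking $U=2^E$ and summing over dyadic ranges, we obtain
\begin{equation}\label{global}
\#\{f:\delta(f)\ge\delta\}\le2^{M-\Omega(\delta)}\qquad\text{for }\delta\ge N/n^4.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{capture}]
If $\delta(f)\le N/n^4$, then by Lemma~\ref{near} $f$ has $O(Nn^{-5/2})$ defects with respect to some dominant set. The other polymatroids are counted by \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
Here $k=2$ and $M=N$. By \eqref{global}, it suffices to show that a free box $B$ with $u(E)$ odd has deficiency $\Omega(N)$. Every set $A$ satisfies $u(A)<u(E)$ or $u(A)<2|A|$. The duality $f^*(S)=2|S|+f(E\setminus S)-f(E)$ preserves free boxes and their sizes, and exchanges these two cases. We therefore count the sets $A$ with $a(A)>0$ and $u(A)<u(E)$.

Since $u$ is a polymatroid, there is $i\notin A$ with $u(A+i)>u(A)$. Then $u(A+i)-\ell(A)\ge2$, so equality holds and $u(A+i)=u(A)+1$. Consider the ladders in direction $i$ through $A$. On them, every $Z\subsetneq A$ must have $a(Z)=a(Z+i)=0$ and $u(Z+i)=u(Z)+2$. In particular, $A$ is the only lower neighbour of $A+i$ with positive width, so $A+i$ determines $A$.

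Adding $i$ to all corners of a square with upper pole $A$ raises its slack by $1$. So each such $A$ yields $\Omega(n^2)$ squares of positive slack, and different sets $A$ yield different squares. There are at most $n^2N\sigma(B)\le4n^2\delta(B)$ squares of positive slack. Hence $O(\delta(B))$ sets have positive width, and $N-\delta(B)=\log|B|=O(\delta(B))$.
\end{proof}

\section{Bounding the weights of polymers}\label{secweight}
We now prove Lemma~\ref{weights}. Fix a dominant $R$ and write $G=G_R$.

\subsection{Large polymers}
\begin{lemma}\label{large}
The polymers of size greater than $n^4$ have total weight $o(1)$.
\end{lemma}
\begin{proof}
We count the polymatroids $f$ whose set of defects is such a polymer $\gamma$. By \eqref{global}, we may assume that $\delta(f)\le N/n^4$. Among the free boxes $B\ni f$ with $\delta(B)=\delta(f)$, choose one for which $T=\{S:B(S)\ne G(S)\}$ is smallest. As $f(E)=u_R(E)$, the dominant set given by Lemma~\ref{near} is $R$. Thus $|T|=O(\delta(f)n^{3/2})$, and at most $\delta(f)/n$ members of $T$ are not central. Since $\gamma\subseteq T$, we have $\delta(f)\ge n^2$. Choose $\delta=2^jn^2$, with $j\ge0$ an integer, such that $\delta\le\delta(f)\le2\delta$.

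Let $P=\{S:B(S)\not\subseteq G(S)\}$. Every $S\in T$ is within distance $2$ of $P$. Otherwise we could enlarge $B(S)$ to $G(S)$ and keep the box free.

Next, $T$ is connected under closeness. Suppose that $T'$ is a component not containing $\gamma$. Exchange the intervals of $B$ and $G$ on $T'$. No square meets two components, so both resulting boxes are free. Their deficiencies are non-negative and sum to $\delta(B)$. The modified $B$ still contains $f$, contradicting its choice.

Let $\cY$ be a maximal subset of $P$ with pairwise distances greater than $8$. Then $T$ lies within distance $10$ of $\cY$, and $\cY$ is connected under steps of length at most $24$. We claim that $|\cY|=O(\delta/\sqrt n)$.

Let $S\in\cY$ be central. If $u(S)>u_R(S)$, then every square with $S$ as a pole has another corner in $T$, because its slack in $G$ is zero. If $\ell(S)<\ell_R(S)$, the same holds for every square with $S$ as a side. Any other set lies in at most $n$ squares through $S$. So at least $n/5$ members of $T$ are within distance $2$ of $S$. Each has at least $n^2/5$ Johnson neighbours, and an edge leaving $T$ is a jump. Hence the ball of radius $4$ about $S$ contains $\Omega(n^2)$ members of $T$ or $\Omega(n^3)$ jumps. These balls are disjoint. We have $|T|=O(\delta n^{3/2})$, and by Lemma~\ref{jumps} there are $O(\delta n^{5/2})$ jumps. The claim follows.

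There are therefore $2^nn^{O(\delta/\sqrt n)}=2^{o(\delta)}$ choices for $\cY$. For each, apply Proposition~\ref{key}, taking $U$ to be the sets within distance $10$ of $\cY$. Every jump of $B$ meets $T\subseteq U$. So at most $2^{M-c\delta/2}$ polymatroids arise for this $\delta$. Summing over $j$ and dividing by $2^M$ proves the lemma.
\end{proof}

\subsection{Small polymers}
Let $|\gamma|=t\le n^4$, and fix an assignment $v$ in \eqref{weight}. By Lemma~\ref{location}, we may assume that $\gamma$ lies in levels $n/2+O(1)$. Then only the submodular inequalities need checking. On a square, the inequality reads
\begin{equation}\label{surplus}
\sum_{\text{sides}}(f-\ell_R)+\sum_{\text{poles}}(u_R-f)\ge0.
\end{equation}
A defect $S$ is \emph{low} if $v(S)=\ell_R(S)-j$ and \emph{high} if $v(S)=u_R(S)+j$, where $j\ge1$ is its \emph{depth}. Its \emph{tests} are the squares in which it is a side (if low) or a pole (if high).

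A non-defect corner is \emph{critical} if its term in \eqref{surplus} is zero. Corners are critical independently, with probability $1-\pi_s\ge1/2$ on level $s$. A test containing no other defect is passed exactly when at least $j$ of its other corners are non-critical.

\begin{lemma}\label{one}
Consider a single defect $S$, and only those tests whose directions lie in a given set of $n'=n-o(n)$ coordinates. Let $X$ and $Y$ count the critical lower and upper neighbours of $S$ in these directions.
\begin{enumerate}
\item If $S$ is low of depth $1$, the tests are passed with probability $\E\pi_{|S|}^{XY}\le2^{-n/2+o(n)}$. Moreover, $\E[2^{-XY}\mathbf 1_{X,Y\ge1}]\le2^{-0.7n}$.
\item If $S$ is high of depth $1$, the probability is $\E\big[\pi_{|S|-2}^{\binom X2}\pi_{|S|+2}^{\binom Y2}\big]\le2^{-n+o(n)}$.
\item If $S$ has depth at least $2$, the probability is $O(2^{-n'})$.
\end{enumerate}
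\end{lemma}
\begin{proof}
At depth $1$, whenever both neighbours of $S$ in a test are critical, the opposite corner must be non-critical. The opposite corners are distinct, which gives the two formulae.

Let $n_-,n_+=n/2+o(n)$ be the numbers of lower and upper neighbours. The variables $X,Y$ are independent and dominate $\mathrm{Bin}(n_\mp,1/2)$. So each is at most $n^{2/3}$ with probability at most $2^{-n/2+o(n)}$. This gives the bounds on the two probabilities. It also gives
\[
\E[2^{-XY}\mathbf 1_{X,Y\ge1}]\le2^{-n}+2^{-n/2+o(n)}\big(\E2^{-X}+\E2^{-Y}\big)\le2^{-n/2+o(n)}(3/4)^{n/2}\le2^{-0.7n}.
\]

Suppose now that the depth is at least $2$ and $S$ is low. The event $X=Y=0$ has probability at most $2^{-n'}$. If $X=x\ge1$, then all $n_+$ upper neighbours and $xn_+$ opposite corners must be non-critical. This has total probability at most
\[
\sum_{x\ge1}\binom{n_-}x2^{-(n_--x)-n_+(1+x)}=o(2^{-n'}).
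\]
The case $Y\ge1$ is symmetric. If $S$ is high, then $X\le1$, and $X=1$ forces $n_--1$ opposite corners to be non-critical. So the tests below $S$ are passed with probability $O(2^{-n_-})$. Independently, those above are passed with probability $O(2^{-n_+})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weights}]
Suppose first that $t\le\log^2n$. The members of $\gamma$ differ in at most $4t$ coordinates in all. Freezing those coordinates gives pairwise disjoint subcubes, one through each member of $\gamma$. The tests in different subcubes are independent, so Lemma~\ref{one} gives $w(\gamma)\le2^{-(1/2-o(1))nt}$. There are at most $2^n(en^4)^t$ polymers of size $t$. Hence those with $3\le t\le\log^2n$ have total weight $o(1)$.

Now suppose that $\log^2n<t\le n^4$. Let $W_j$ count the walks of length $j$ in the cube that start and end in $\gamma$. Any $x$ vertices of the cube span at most $\frac12x\log x$ edges~\cite{Ha}. Fix the first $j-1$ directions of the walk, and apply this to the union of $\gamma$ and the corresponding translate. We obtain $W_j=O(n^{j-1}t\log n)$.

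At most $nW_1+W_2=O(nt\log n)$ tests contain a second defect. So $\Omega(n^2t)$ tests do not, and each of them fails with probability at least $1/8$. Let $d_j(A)$ count the defects at distance $j$ from $A$. A non-defect $A$ lies in at most $nd_1(A)+d_2(A)$ tests, and $\sum_Ad_j(A)^2\le W_{2j}$. Thus $O(n^2W_2+W_4)=O(n^3t\log n)$ pairs of tests share a non-defect corner. By Tur\'an's theorem, there are $\Omega(nt/\log n)$ of these tests with no such sharing, and they are independent. Therefore $w(\gamma)\le e^{-\Omega(nt/\log n)}$, and these polymers also have total weight $o(1)$. Lemma~\ref{large} covers the remaining sizes.
\end{proof}

\section{Computing terms of the cluster expansion}\label{secterms}
\begin{proof}[Proof of Lemma~\ref{terms}]
By Lemma~\ref{location}, only the $O(N)$ sets in levels $r_1-1,\dots,r_m+1$ are relevant. Apply Lemma~\ref{one} with $n'=n$. Defects of depth $1$ contribute exactly $\Lambda_1$ to $\sum_Sw(\{S\})$. Deeper ones contribute $O(N2^{-n})=o(1)$.

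Say that a low defect of depth $1$ has \emph{type} $+$ if $f<u_R$ at all its upper neighbours, and \emph{type} $-$ if this holds at all its lower neighbours. For a single defect on level $s$, either condition implies that all tests are passed. The two conditions have weights $z_s^+$ and $z_s^-$. Lemma~\ref{one} now gives
\begin{equation}\label{single}
w(\{S\})=z_s^++z_s^-+O(2^{-0.7n})=O(2^{-n/2}).
\end{equation}

Consider a polymer $\{S,S'\}$. We claim that, up to an error $O(2^{-1.1n})$, we may assume that each defect is low of depth $1$ and has exactly one type. If one defect is high, is deeper, or has both types, then the disjoint subcubes used above give weight at most $2^{-3n/2+o(n)}$.

Otherwise, suppose that $S$ has neither type. Then it has a critical lower neighbour and a critical upper neighbour, and neither is $S'$. Use the tests of $S'$ inside its subcube, and the tests of $S$ that avoid this subcube. For $S$, this discards one direction if the defects are at distance $1$, at most one test if they are at distance $2$, and nothing otherwise. The two families of tests are independent. By Lemma~\ref{one}, the weight is at most $2\cdot2^{-0.7n}2^{-n/2+o(n)}$. This proves the claim.

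Now prescribe types for $S$ and $S'$. In \eqref{surplus}, each defective side contributes $-1$, and its type supplies a pole contributing at least $1$. So the only further constraint arises when $S,S'$ are the two sides of one square, in which case both poles must be non-critical. The resulting weight is the product of the two values $z^\pm$, times a factor that equals $1$ except in the following cases. Here $s=|S|\le|S'|$.
\begin{enumerate}
\item $S,S'$ are Johnson neighbours and both have type $+$. They share the upper pole, and the lower pole is non-critical with probability $\pi_{s-1}$. The factor is $2\pi_{s-1}=\chi_{s-1}$. If both have type $-$, it is $\chi_{s+1}$.
\item $S\subset S'$, $|S'|=s+2$, and the types are $(+,-)$. Two neighbours are shared, so the factor is $4$.
\item $S\subset S'$ and $|S'|=s+1$. If $S$ has type $+$, its condition at $S'$ holds automatically. If $S'$ has type $-$, its condition at $S$ holds automatically. The factors for $(+,-)$, $(+,+)$ and $(-,-)$ are therefore $4$, $2$ and $2$.
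\end{enumerate}
The numbers of pairs in the three cases are $\binom nss(n-s)/2$, $\binom ns\binom{n-s}2$ and $\binom ns(n-s)$. By \eqref{single}, subtracting $w(\{S\})w(\{S'\})$ lowers each factor by $1$, with error $O(2^{-1.1n})$. Summing gives $\Lambda_2+O(n^42^n2^{-1.1n})$.
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{structure}.

\section{Odd $k$}\label{secodd}
\subsection{Three}
\begin{proof}[Proof that $\log p_3(n)\sim N$]
The lower bound follows from $p_3(n)\ge p_2(n)\ge2^N$. For the upper bound, each $3$-polymatroid forms a free box of size $1$, with $\sigma(B)=3$. Apply Lemma~\ref{container} with $\delta=N$ and $U=2^E$. Some box of size $2^{O(N)}$ then contains $2^{-o(N)}p_3(n)$ polymatroids. By Lemma~\ref{pin}, it suffices to show that, for fixed $C$, every $(C,D)$-sparse box $B$ has $\log|B|\le(1+o(1))N$.

By \eqref{mean} and \eqref{nu}, $\sum_sa_s=O(1)$ and $\sum_s\nu_s=O(1/n)$. Let $\cA$ consist of the sets of positive width in the levels $s$ with $|s-n/2|\le n^{0.6}$. The other levels contain $o(N)$ sets in all.

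Call a rung \emph{bad} if it has an end $A\in\cA$ with the following property: no safe square containing the rung has as its sides $A$ and another set of the same width. We claim that a uniform ladder has $o(1)$ bad rungs in expectation. By symmetry, consider rungs $(A,A+i)$.

Suppose that $A+i$ has fewer than $n^{0.1}$ lower neighbours of width $a(A)$. Each upper end lies in $O(n^{0.1})$ such rungs, so they contribute $O(n^{0.6}n^{0.1}/n)$. Any other bad rung lies in at least $n^{0.1}-1$ unsafe squares. Each $A$ lies in $O(n^{0.9})$ such rungs, so they contribute $O(n^{-0.1}\sum_sa_s)$. This proves the claim.

A safe square has total width at most $3$. So if $A\in\cA$ has width at least $2$, all its rungs are bad. By the claim there are $o(N)$ such sets, and hence $\log|B|\le|\cA|+o(N)$.

Let $\kappa$ be the number of members of $\cA$ on a uniform maximal chain. Then
\[
|\cA|\le N\,\E\kappa\le N\Big(1+\E\binom\kappa2\Big).
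\]
In a uniform ladder, $(Z_s,Z_t+i)$ is a uniform nested pair of its sizes whenever $s\le t$. So $\E\binom\kappa2$ is the expected number of pairs $s\le t$ with $Z_s,Z_t+i\in\cA$.

A ladder with $y\ge1$ unsafe squares contains $O(y)$ members of $\cA$, by \eqref{ladder}. It also contains only $O(n^{0.6})$ members. Since $\E y=O(1/n)$, these ladders contribute $O(n^{-0.4})$.

A ladder with no unsafe square has $O(1)$ such pairs. If it has one, then rung $s$ or rung $t$ is bad. Otherwise we could attach one safe square below rung $s$ and one above rung $t$, each bringing a new set of positive width. This would be a run of safe squares of total width at least $4$. Hence $\E\binom\kappa2=o(1)$, as required.
\end{proof}

\subsection{Five and beyond}
We use a linear-algebraic family of the kind introduced in extremal set theory by Ellis, Ivan and Leader~\cite{EIL} and applied to diamonds by Tompkins~\cite{To}.

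\begin{proof}[Proof of Theorem~\ref{odd} for $k\ge5$]
Let $r=\lfloor n/2\rfloor$, and label the elements of $E$ by independent uniform vectors in $\mathbb F_4^r$. Let $\cD$ consist of the independent $(r-1)$-sets, the dependent $r$-sets and the spanning $(r+1)$-sets. If both poles of a square of level $r$ lie in $\cD$, then one of its sides is a basis. So no square lies in $\cD$. With $\theta=\prod_{i\ge1}(1-4^{-i})>0.6885$, the expected size of $\cD$ is
\[
\big(\tfrac43\theta+(1-\theta)+\tfrac43\theta+o(1)\big)N.
\]
We may therefore fix a labelling with $|\cD|\ge2.1474N$.

Start from the function
\[
\min\{|S|,r-2\}+3\min\{|S|,r\}+\min\{|S|,r+2\}.
\]
Choose any subfamily of $\cD$. Subtract $1$ at its members on level $r$, and add $1$ at its other members. Squares of level $r$ start with a surplus of $3$ and lose at most $3$. Squares of levels $r\pm2$ start with a surplus of $1$ and lose at most $1$. No other square loses anything, and the increments at $\emptyset$ and $E$ are unchanged. This gives $2^{|\cD|}$ distinct $5$-polymatroids.

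For $k>5$, let $R'$ consist of the $(k-5)/2$ levels starting at $r+2$. Add any integer function between $\ell_{R'}$ and $u_{R'}$, which is a $(k-5)$-polymatroid. The choices are made on disjoint levels, so the sums are distinct. The theorem follows.
\end{proof}

\section{Concluding remarks}
\noindent\textbf{Larger odd $k$.} We do not know whether $(\log p_k(n))/N$ converges for odd $k\ge5$. The construction above applies to any family in three consecutive middle levels that contains no square. Does the extremal density of such families determine the limit for $k=5$?

\medskip
\noindent\textbf{Matroids.} Our method does not settle the conjectures of~\cite{MNWW} for $k=1$. In that case the known large free boxes come from independent sets in Johnson graphs, and the largest of these are not understood. We expect the same obstacle to govern the second-order term of $\log p_3(n)$.

\end{document}
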